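\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\usepackage{thmtools,thm-restate}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\pg}{\textnormal{\textsf{pg}}}
\newcommand{\ex}{\operatorname{ex}_{\pg}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{A Sphere-Packing Bound for Parallel Greedy Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parallel greedy algorithm builds a $t$-spanner by repeatedly adding a matching of edges whose endpoints are currently more than $t$ apart. For $t=2k-1$, its output is known to have $O(k\cdot n^{1+1/k})$ edges.

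We replace this estimate with a sharp inequality: if the output has average degree at least an integer $d$, then $\sum_{j\le k}\binom{d}{j}\le n$. This is the sphere-packing bound of coding theory, and every perfect binary linear code gives a case of equality. Codes also give unconditional lower bounds. As a result, the worst-case output size is $\Theta(n^{1+1/\lceil t/2\rceil})$ for every constant $t$, with no appeal to the girth conjecture, and is $\frac12 n\log_2 n\pm O(n)$ for every $t\ge\log_2 n$. In between it is $\Theta(t)\cdot n^{1+\Theta(1/t)}$, so the leading factor of $t$ cannot be removed. In that range our bounds differ by a factor of $O(\log n/\log\log n)$. The upper bounds come from an optimal count of the monotone walks in an edge-ordered graph.
\end{abstract}

\section{Introduction}
Spanners \cite{PS89} trade a bounded loss in distances for a reduction in the number of edges.

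\begin{definition}[$t$-Spanner]
A spanning subgraph $H$ of $G$ is a $t$-spanner if $\dist_H(u,v)\le t\cdot \dist_G(u,v)$ for all vertices $u$ and $v$.
\end{definition}

\noindent Call an edge $\{u,v\}$ of $G$ \emph{$t$-unspanned} by $H$ if $\dist_H(u,v)>t$. The classic greedy algorithm \cite{ADDJS93} inserts such edges one at a time. For $t=2k-1$ its output has girth more than $2k$ and hence $O(n^{1+1/k})$ edges. Whether this is tight is the girth conjecture of Erd\H{o}s, which is known only for $k\in\{1,2,3,5\}$.

Haeupler, Hershkowitz and Tan \cite{HHT23} asked what happens when a whole matching of unspanned edges is inserted at once, as in \Cref{alg:pg}.

\begin{algorithm}[H]
\caption{Parallel Greedy \cite{HHT23}}\label{alg:pg}
\begin{algorithmic}[0]
\State \textbf{Input:} Graph $G=(V,E)$ and integer $t\ge1$
\State $H\gets(V,\emptyset)$
\While{some edge of $G$ is $t$-unspanned by $H$}
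\State Pick any non-empty matching of edges that are $t$-unspanned by $H$ and add it to $H$
\EndWhile
\State \Return $H$
\end{algorithmic}
\end{algorithm}

\noindent The output is a $t$-spanner, but it can contain $4$-cycles, so the girth argument is lost. We write $\ex(n,t)$ for the largest number of edges that \Cref{alg:pg} can output on $n$ vertices.

Using length-constrained expander decompositions, \cite{HHT23} proved $\ex(n,t)\le t^3\log^3 n\cdot n^{1+O(1/t)}$. Work of Bodwin, Haeupler and Parter \cite{BHP24} implies $\ex(n,2k-1)\le O(k)^k\cdot n^{1+1/k}$. The best bound to date is
\[
\ex(n,2k-1)=O(k\cdot n^{1+1/k}),
\]
proved independently by Bodwin, Haeupler, Hershkowitz and Tan \cite{BHHT25} and by Popova and Tzalik \cite{PT26}. The lower bounds we know of come from graphs of large girth and from the hypercube, which gives $\Omega(n\log n)$ \cite{HHT23}. They do not determine the exponent of $n$ for general constant $t$, and they do not say whether the factor $k$ is needed. A tight characterization was posed as an open problem in \cite{HHT23}.

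\subsection{Our Results}
We show that parallel greedy obeys the same volume bound as a binary code. For an integer $d\ge 0$ let
\[
V_k(d):=\sum_{j=0}^{k}\binom dj
\]
be the size of a Hamming ball of radius $k$ in $\{0,1\}^d$. Extend $V_k$ to real $d\ge0$ by linear interpolation. Our main result is the following.

\begin{restatable}[Sphere-Packing Bound]{theorem}{mainThm}\label{thm:main}
Let $k\ge1$ and $t\ge 2k-1$. If parallel greedy outputs a graph with $n$ vertices and average degree $d$, then
\[
V_k(d)\le n.
\]
In particular $d\le (k!\,n)^{1/k}+k-1$, and the arboricity is at most $\lceil((k!\,n)^{1/k}+k)/2\rceil$.
\end{restatable}

\noindent No regularity is assumed. For every $k$ there are outputs with $V_k(d)=n$ and $t=2k-1$; see \Cref{sec:equality}. For example, $\ex(4^k,2k-1)=(2k+1)\cdot 2^{2k-1}$, and the Golay code gives $\ex(2048,5)=23\cdot1024$.

For even $t$ we gain a factor of $2$ in the volume, as one does for codes of even distance. The case $k=1$ is the asymptotic form of Mantel's theorem.

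\begin{restatable}[Even Stretch]{theorem}{evenThm}\label{thm:even}
For fixed $k\ge1$ and $n\to\infty$ we have $\ex(n,2k)\le(\frac12+o(1))\cdot(k!/2)^{1/k}\cdot n^{1+1/k}$.
\end{restatable}

Our lower bounds are unconditional. All logarithms are base $2$.

\begin{restatable}[Lower Bounds]{theorem}{lowerThm}\label{thm:lower}
Let $n\ge2$, $t\ge1$ and $k=\lceil t/2\rceil$. Then
\begin{enumerate}
\item[(a)] $\ex(n,t)\ge \frac1{16}\cdot n^{1+1/k}$;
\item[(b)] $\ex(n,t)\ge \frac1{8e}\cdot t\cdot n^{1+1/t}$ if $t\le\log n$;
\item[(c)] $\ex(n,t)\ge\frac n2(\log n-3)$.
\end{enumerate}
\end{restatable}

\noindent Part (c) is the hypercube example of \cite{HHT23}, adapted to all $n$. Together these theorems give the following picture.

\begin{restatable}{corollary}{mainCor}\label{cor:main}
The worst-case size of the parallel greedy spanner satisfies the following.
\begin{enumerate}
\item \textbf{Constant Stretch:} $\ex(n,t)=\Theta(n^{1+1/\lceil t/2\rceil})$ for every fixed $t$.
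\item \textbf{Large Stretch:} $\frac n2(\log n-3)\le\ex(n,t)\le\frac n2(\log n+1)$ for every $t\ge\log n$.
\item \textbf{Intermediate Stretch:} For $t\le\log n$ we have $\Omega(t\cdot n^{1+1/t})\le \ex(n,t)\le O(t\cdot n^{1+2/t})$. Moreover, \Cref{thm:main,thm:lower} determine $\ex(n,t)$ up to a factor $O(\min\{t,n^{1/t}\})\le O(\log n/\log\log n)$.
\item \textbf{No Additive Bound:} There is no constant $C>0$ such that $\ex(n,t)=O(n^{1+C/t}+n\log n)$ holds uniformly in $t$.
\end{enumerate}
\end{restatable}

\noindent The last item shows that the girth and hypercube examples do not account for the worst case, even if one allows any constant in the exponent. Our method also handles batches that are not matchings (\Cref{thm:batch}).

\paragraph*{What Remains Open.} We do not determine $\ex(n,t)$ up to a constant factor when $\omega(1)\le t\le o(\log n)$. For $t\le\log n$, \Cref{thm:main} has the same order of growth as the bound of \cite{BHHT25,PT26}; its gain is the exact form and the resulting constant. There is a concrete obstacle to gaining more. By \Cref{lem:code}, every upper bound on $\ex(n,t)$ is an upper bound on the length of binary linear codes of distance $t+2$. So lowering the leading constant of \Cref{thm:main} or \Cref{thm:even} for any fixed $t\ge3$ would improve the sphere-packing bound for such codes by a constant factor. We know of no such improvement for any fixed distance.

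\paragraph*{Analysis Overview.} Label each edge with the round in which it was added. Following \cite{BHHT25}, we count walks whose labels increase. At most one such walk of length at most $k$ joins any ordered pair of vertices. A sampling argument in \cite{BHHT25} produces $n\cdot\Omega(d/k)^k$ of them.

We obtain the optimal count $n\binom dk$ in a different way. Sort the edges at each vertex by label and consider the rule ``leave by the edge that is $g$ places after the one you arrived on.'' This rule is an injective map on the $dn$ directed edges, and it is undefined on at most $gn$ of them. Hence any sequence of gaps $g_1,\dots,g_{k-1}$ can be followed from at least $n(d-\sum_i g_i)$ directed edges, however irregular the graph is. Summing over all sequences gives $n\binom dk$. For even $t$ we let the gaps depend on vertex weights, which we tune so that no vertex is reached from much more than half of the total weight. For the lower bounds, we observe that the coset graph of a linear code is a possible output.

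\paragraph*{Applications and Additional Related Work.} The density of parallel greedy graphs controls the loss in taking unions of sparse length-constrained cuts \cite{HHT24,BHHT25}. \Cref{thm:lower} limits what better density bounds can contribute there.

\Cref{thm:main} is an analogue of the Moore bound for irregular graphs of Alon, Hoory and Linial \cite{AHL02}. Our walk count strengthens the theorem of Graham and Kleitman \cite{GK73} that an edge-ordered graph of average degree $d$ has an increasing trail of length at least $d$.

The ingredients of our lower bounds are classical: BCH codes, Varshamov's greedy construction \cite{MS77}, and coset graphs (see, e.g., \cite{FT05}). Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV07} used similar Cayley graphs to build properly colored graphs with $\Omega(n^{1+1/k})$ edges and no rainbow $2k$-cycle. Bodwin and Lopez \cite{BL26} recently used Wenger graphs to bypass the girth conjecture for the related problem of degree fault tolerant spanners.

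\section{Notation and Conventions}
We collect the definitions used in the proofs.

\paragraph*{Graphs.} Graphs are simple and unweighted, with $n$ vertices, $m$ edges and average degree $d=2m/n$. We write $x_+:=\max\{x,0\}$ and $f(S):=\sum_{v\in S}f(v)$. By the theorem of Nash-Williams \cite{NW64}, the arboricity of a graph is the maximum of $\lceil m'/(n'-1)\rceil$ over its subgraphs with $n'\ge2$ vertices and $m'$ edges.

\paragraph*{Labels.} A \emph{labeled graph} has a positive integer label on each edge. The labeling is \emph{proper} if every label class is a matching. At each vertex $v$ we fix an ordering of the incident edges by non-decreasing label. The \emph{rank} of an edge at $v$ is its position in this ordering.

\paragraph*{Walks.} A \emph{$j$-walk} is a sequence $(v_0,e_1,v_1,\dots,e_j,v_j)$ with $e_i=\{v_{i-1},v_i\}$. It is \emph{monotone} if the labels of $e_1,\dots,e_j$ strictly increase. For $1\le i<j$, its \emph{$i$th gap} is the rank of $e_{i+1}$ at $v_i$ minus the rank of $e_i$ at $v_i$. Under a proper labeling, a walk is monotone iff all its gaps are positive.

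\paragraph*{Binomials.} Let $B_j(d)$ be the linear interpolation of $d\mapsto\binom dj$ between non-negative integers, so $V_k=\sum_{j\le k}B_j$. For $k\ge1$ the function $V_k$ is strictly increasing, and
\begin{equation}\label{eq:binom}
B_k(d)\ge (d-k+1)_+^k/k!.
\end{equation}
Indeed, \eqref{eq:binom} holds at the integers and its right side is convex.

\paragraph*{Parallel Greedy Graphs.} As in \cite{HHT23}, a properly labeled graph is \emph{$t$-\pg} if the endpoints of each edge are at distance more than $t$ in the subgraph of edges with smaller labels. Every output of \Cref{alg:pg} is $t$-\pg{} when labeled by rounds. Conversely, a $t$-\pg{} graph is a possible output when it is itself the input: pick its label classes in order. Subgraphs and disjoint unions of $t$-\pg{} graphs are $t$-\pg, and a $t$-\pg{} graph is $t'$-\pg{} for all $t'\le t$.

\section{Counting Monotone Walks}
This section makes no use of distances. Its goal is the following count.

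\begin{restatable}{lemma}{countLem}\label{lem:count}
For every $j\ge0$, a properly labeled graph with $n$ vertices and average degree $d$ has at least $n\cdot B_j(d)$ monotone $j$-walks.
\end{restatable}

\noindent This is best possible: if the label classes are $d$ perfect matchings, there are exactly $n\binom dj$ such walks.

\subsection{Preliminary: Walks with Prescribed Gaps}
We first count the walks that follow one fixed pattern of gaps.

\begin{lemma}\label{lem:gap}
Let $G=(V,E)$ be a labeled graph, let $j\ge1$ and let $g_1,\dots,g_{j-1}:V\to\mathbb{Z}_{\ge1}$. The number of $j$-walks whose $i$th gap equals $g_i(v_i)$ for all $1\le i<j$ is at least
\[
2m-\sum_{i=1}^{j-1}\sum_{v\in V}g_i(v).
\]
\end{lemma}
\begin{proof}
A \emph{dart} is a pair $(e,v)$ with $v\in e$, thought of as a step along $e$ into $v$. There are $2m$ darts. Define a partial map $\sigma_i$ on darts as follows. If $e$ has rank $r$ at $v$ and $r+g_i(v)\le\deg(v)$, let $e'=\{v,w\}$ be the edge of rank $r+g_i(v)$ at $v$ and set $\sigma_i(e,v):=(e',w)$.

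The map $\sigma_i$ is injective, since $(e',w)$ determines $v$, then $r$, then $e$. It is undefined on at most $g_i(v)$ darts into each vertex $v$. Let $X_0$ be the set of all darts and let $X_i$ be the image of $X_{i-1}$ under $\sigma_i$. Then
\[
|X_i|\ge|X_{i-1}|-\sum_v g_i(v).
\]
Each dart of $X_{j-1}$ is the last step of a $j$-walk with the prescribed gaps, so there are at least $|X_{j-1}|$ such walks.
\end{proof}

\subsection{The Optimal Count (\Cref{lem:count} Proof)}
We now sum over all patterns.

\countLem*
\begin{proof}
The cases $j=0$ and $j=1$ are immediate, so let $j\ge2$. Apply \Cref{lem:gap} with constant functions $g_i\equiv a_i$. Different vectors $a\in\mathbb{Z}_{\ge1}^{j-1}$ give disjoint sets of monotone walks. It therefore suffices to show
\begin{equation}\label{eq:sum}
\sum_{a\in\mathbb{Z}_{\ge1}^{j-1}}\Big(d-\sum_i a_i\Big)_+=B_j(d).
\end{equation}
For an integer $d$, the term indexed by $a$ counts the $j$-subsets of $\{1,\dots,d\}$ whose consecutive differences are $a_1,\dots,a_{j-1}$. So \eqref{eq:sum} holds at the integers. Both sides are linear between consecutive integers, so it holds for all $d\ge0$.
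\end{proof}

\subsection{A Weighted Count}
For even stretch we need gaps that vary with the vertex.

\begin{lemma}\label{lem:weighted}
Let $G=(V,E)$ be properly labeled, let $k\ge1$, let $f:V\to\mathbb{R}_{>0}$ and put $F:=f(V)$. Then
\[
\sum_{\textnormal{monotone $k$-walks}}\ \prod_{i=1}^{k-1}\frac1{f(v_i)}\ \ge\ \frac{(2m-(k-1)n)_+^k}{k!\,F^{k-1}}.
\]
\end{lemma}
\begin{proof}
The case $k=1$ is immediate. Otherwise, put $A:=2m-(k-1)n$. For $\gamma\in\mathbb{R}_{\ge0}^{k-1}$ define $g_i(v):=\lfloor\gamma_i f(v)\rfloor+1$, so that $\sum_v g_i(v)\le\gamma_iF+n$. By \Cref{lem:gap}, at least $(A-F\sum_i\gamma_i)_+$ monotone $k$-walks have these gaps. A fixed monotone $k$-walk has these gaps exactly when $\gamma$ lies in a box with side lengths $1/f(v_1),\dots,1/f(v_{k-1})$. Integrating over $\gamma$, the left side of the lemma is at least
\[
\int_{\mathbb{R}_{\ge0}^{k-1}}\Big(A-F\sum_i\gamma_i\Big)_+\,\mathrm{d}\gamma=\frac{A_+^k}{k!\,F^{k-1}}.\qedhere
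\]
\end{proof}

\section{Bounding the Density of Parallel Greedy Graphs}
We now compare the counts above with the number of monotone walks that a $t$-\pg{} graph can hold.

\subsection{Preliminary: Dispersion of Monotone Walks}
The next two lemmas are minor variants of lemmas in \cite{BHHT25}. We include their short proofs.

\begin{lemma}\label{lem:closed}
On a non-empty closed walk of length at most $t+1$ in a $t$-\pg{} graph, at least two steps have the largest label.
\end{lemma}
\begin{proof}
If only one step had the largest label, the other steps would join its endpoints by at most $t$ edges with smaller labels.
\end{proof}

\begin{lemma}\label{lem:disp}
In a $(2k-1)$-\pg{} graph, for all vertices $u$ and $v$ there is at most one monotone walk from $u$ to $v$ of length at most $k$.
\end{lemma}
\begin{proof}
Suppose there are two, and delete their longest common final segment. What remains are two monotone walks from $u$ to a common vertex, not both empty. If both are non-empty, then their last edges are distinct and share a vertex, so these edges have different labels. In all cases, the two walks form a closed walk of length at most $2k$ on which the largest label occurs once. This contradicts \Cref{lem:closed}.
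\end{proof}

\subsection{The Sphere-Packing Bound (\Cref{thm:main} Proof)}

\mainThm*
\begin{proof}
The output is $(2k-1)$-\pg. By \Cref{lem:count} it has at least $n\cdot V_k(d)$ monotone walks of length at most $k$, and by \Cref{lem:disp} it has at most $n^2$. Hence $V_k(d)\le n$. By \eqref{eq:binom} this gives $d\le D:=(k!\,n)^{1/k}+k-1$.

Every subgraph is also $(2k-1)$-\pg{} and so has average degree at most $D$. A subgraph with $n'\ge2$ vertices and $m'$ edges therefore satisfies
\[
\frac{m'}{n'-1}=\frac{m'}{n'}+\frac{m'}{n'(n'-1)}\le\frac{D+1}{2},
\]
which bounds the arboricity.
\end{proof}

\subsection{Even Stretch (\Cref{thm:even} Proof)}
For a labeled graph $H$ and a vertex $z$, let $S_H(z)$ be the set of vertices from which some monotone $k$-walk ends at $z$. The extra unit of stretch makes this set nearly independent.

\begin{lemma}\label{lem:indep}
If $H$ is $2k$-\pg, then at most $kn$ edges of $H$ have both endpoints in $S_H(z)$.
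\end{lemma}
\begin{proof}
For each $u\in S_H(z)$ let $P_u$ be a monotone $k$-walk from $u$ to $z$. We claim that the label of any edge $\{u,v\}$ inside $S_H(z)$ occurs on $P_u$ or on $P_v$. Suppose it does not, and delete the longest common final segment of $P_u$ and $P_v$. The walks have equal length and different starts, so both remainders are non-empty. They enter a common vertex along distinct edges, which have different labels. Together with $\{u,v\}$ they form a closed walk of length at most $2k+1$ on which the largest label occurs once. This contradicts \Cref{lem:closed}.

Charge each edge inside $S_H(z)$ to an endpoint $u$ such that its label occurs on $P_u$. The labeling is proper, so each vertex is charged at most $k$ times.
\end{proof}

A nearly independent set can still contain most of the vertices. We deal with this by reweighting.

\evenThm*
\begin{proof}
Let $G=(V,E)$ be $2k$-\pg{} and fix $\eps\in(0,1/2)$. We maintain a spanning subgraph $H$ and positive weights $f$ such that
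\begin{equation}\label{eq:inv}
f(u)f(v)\ge1\quad\text{for every edge $\{u,v\}$ of $H$}.
\end{equation}
Start with $H=G$ and $f\equiv1$, and write $F:=f(V)$. While some set $S=S_H(z)$ has $f(S)>(\frac12+\eps)F$, do the following:
\begin{enumerate}
\item delete the edges of $H$ with both endpoints in $S$;
\item divide $f$ by $1+\eps$ on $S$, and multiply $f$ by $1+\eps$ outside $S$.
\end{enumerate}
This preserves \eqref{eq:inv}. By \Cref{lem:indep} it deletes at most $kn$ edges. It multiplies $F$ by at most
\[
\frac{1/2+\eps}{1+\eps}+\Big(\frac12-\eps\Big)(1+\eps)\le\Big(\frac12+\frac\eps2\Big)+\Big(\frac12-\frac\eps2-\eps^2\Big)=1-\eps^2.
\]
At the start of any iteration $H$ has an edge, so $F\ge2$ by \eqref{eq:inv}. There are thus at most $1+\eps^{-2}\ln n$ iterations. At termination we have $F\le n$, we have $f(S_H(z))\le(\frac12+\eps)F$ for all $z$, and
\[
A:=2|E(H)|-(k-1)n\ \ge\ 2m-O(k\eps^{-2}\cdot n\log n).
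\]

Let $W$ be the weighted sum in \Cref{lem:weighted} for the final $H$ and $f$. By \Cref{lem:disp}, a monotone $k$-walk is determined by its two ends. If $k$ is even, applying \eqref{eq:inv} to $e_1,e_3,\dots,e_{k-1}$ gives $\prod_{i=1}^{k-1}1/f(v_i)\le f(v_0)$. Hence
\[
W\le\sum_z f(S_H(z))\le(\tfrac12+\eps)\,nF.
\]
If $k$ is odd, applying \eqref{eq:inv} to $e_1,e_3,\dots,e_k$ gives $\prod_{i=1}^{k-1}1/f(v_i)\le f(v_0)f(v_k)$. Hence
\[
W\le\sum_z f(z)\,f(S_H(z))\le(\tfrac12+\eps)\,F^2\le(\tfrac12+\eps)\,nF.
\]
In both cases \Cref{lem:weighted} gives $A_+^k\le(\frac12+\eps)\,k!\,nF^k\le(\frac12+\eps)\,k!\,n^{k+1}$. Therefore
\[
2m\le\big((\tfrac12+\eps)\,k!\big)^{1/k}\cdot n^{1+1/k}+O(k\eps^{-2}\cdot n\log n).
\]
The theorem follows because $k$ is fixed and $\eps$ is arbitrary.
\end{proof}

\section{Dense Parallel Greedy Graphs from Codes}
We turn to constructions. All of them come from one observation.

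\subsection{Preliminary: Coset Graphs}
Call a list $h_1,\dots,h_d\in\F_2^r$ \emph{$t$-good} if no non-empty sublist of at most $t+1$ vectors sums to zero. Equivalently, the $h_i$ are the columns of a parity-check matrix of a binary linear code with minimum distance at least $t+2$.

\begin{lemma}\label{lem:code}
If $h_1,\dots,h_d\in\F_2^r$ is $t$-good for some $t\ge1$, then there is a $d$-regular $t$-\pg{} graph on $2^r$ vertices.
\end{lemma}
\begin{proof}
Take $\F_2^r$ as the vertex set and give label $i$ to all edges $\{x,x+h_i\}$. The $h_i$ are distinct and non-zero, so the label classes are disjoint perfect matchings. Suppose $x$ and $x+h_i$ were joined by at most $t$ edges with labels below $i$. After cancelling repeated terms, $h_i$ would be a sum of at most $t$ distinct earlier vectors. The list would then not be $t$-good.
\end{proof}

\noindent Every round in this construction adds a perfect matching. So requiring \Cref{alg:pg} to pick maximum matchings does not avoid these graphs.

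\subsection{Equality in \Cref{thm:main}}\label{sec:equality}
A perfect binary linear code correcting $k$ errors has $V_k(d)=2^r$ and gives a $(2k-1)$-good list. By \Cref{lem:code} it attains equality in \Cref{thm:main}. Since $V_k$ is strictly increasing, it also determines $\ex(2^r,2k-1)$. We record three examples.
\begin{itemize}
\item \textbf{Hypercubes:} A basis of $\F_2^r$ is $t$-good for all $t$, and $V_k(r)=2^r$ for $k\ge r$. So $\ex(2^r,t)=r\cdot2^{r-1}$ for $t\ge2r-1$.
\item \textbf{Repetition Codes:} A basis of $\F_2^{2k}$ together with its sum is $(2k-1)$-good, and $V_k(2k+1)=4^k$. So $\ex(4^k,2k-1)=(2k+1)\cdot2^{2k-1}$.
\item \textbf{The Golay Code:} The $[23,12,7]$ code \cite{MS77} gives a $5$-good list of $23$ vectors in $\F_2^{11}$, and $V_3(23)=2048$. So $\ex(2048,5)=23\cdot1024$.
\end{itemize}

\subsection{Unconditional Lower Bounds (\Cref{thm:lower} Proof)}

\lowerThm*
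\begin{proof}
In each case we pad the construction with isolated vertices as needed.

\emph{(a)} We use extended BCH codes. Let $q$ be the largest power of two with $2q^k\le n$, so that $q>\frac12(n/2)^{1/k}\ge\frac14n^{1/k}$. We first find a $q$-regular $2k$-\pg{} graph on $2q^k$ vertices. If $q=1$, take a single edge. Otherwise take the vectors
\[
h_a:=(1,a,a^3,\dots,a^{2k-1})\in\F_2\times\F_q^k,\qquad a\in\F_q.
\]
Suppose $\sum_{a\in T}h_a=0$ with $1\le|T|\le2k+1$, and put $p_j:=\sum_{a\in T}a^j$, where $0^0=1$. The first coordinate shows that $|T|$ is even, so $|T|\le2k$ and $p_0=0$. The other coordinates give $p_j=0$ for odd $j<2k$. Since $p_{2j}=p_j^2$, we get $p_j=0$ for all $0\le j<2k$. This contradicts the invertibility of the Vandermonde matrix $(a^j)_{0\le j<|T|,\,a\in T}$. So the list is $2k$-good and \Cref{lem:code} applies.

As $t\le2k$, the graph is $t$-\pg. Disjoint copies of it cover at least $n/2$ vertices, and so have at least $nq/4\ge n^{1+1/k}/16$ edges.

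\emph{(b)} We use Varshamov's argument. Let $r:=\lfloor\log n\rfloor\ge t$ and take a maximal $t$-good list $h_1,\dots,h_d$ in $\F_2^r$. By maximality, every vector is a sum of at most $t$ of the $h_i$, so $2^r\le V_t(d)$. Since $V_t(d)\le2^d$, we have $d\ge r\ge t$, and hence $V_t(d)\le(ed/t)^t$. It follows that
\[
d\ge\frac te\cdot2^{r/t}\ge\frac{t}{2e}\cdot n^{1/t}.
\]
The graph of \Cref{lem:code} has $2^{r-1}d\ge nd/4$ edges.

\emph{(c)} Let $r:=\lfloor\log n\rfloor$ and write $n=\sum_{j\in J}2^{r-j}$ in binary. Take disjoint hypercubes of dimensions $r-j$ for $j\in J$. Their union is $t$-\pg{} for all $t$, and its degree sum is
\[
\sum_{j\in J}(r-j)2^{r-j}\ge rn-2^{r+1}\ge n(\log n-3).\qedhere
\]
\end{proof}

\section{The Size of Parallel Greedy Spanners}
We finish by combining the upper and lower bounds, and then by relaxing the matching requirement.

\subsection{All Ranges of the Stretch (\Cref{cor:main} Proof)}

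\mainCor*
\begin{proof}
Let $k:=\lceil t/2\rceil$. \Cref{thm:main} gives $\ex(n,t)=O(k\cdot n^{1+1/k})$. With \Cref{thm:lower}(a), this proves the first item.

For the second item, let $d$ be the average degree of a $t$-\pg{} graph. We have $V_k(2k+1)=4^k\ge n\ge V_k(d)$, so $d\le2k+1$. For integers $0\le j\le2k+1$, the symmetry of binomial coefficients gives $V_k(j)\ge2^{j-1}$. By convexity of the exponential, $n\ge V_k(d)\ge2^{d-1}$, that is, $d\le\log n+1$. The lower bound is \Cref{thm:lower}(c).

For the third item, the stated bounds follow from $1/k\le2/t$ and \Cref{thm:lower}(b). The upper bound exceeds \Cref{thm:lower}(a) by a factor $O(t)$. It exceeds \Cref{thm:lower}(b) by a factor $O(n^{1/k-1/t})\le O(n^{1/t})$. Finally, either $t\le2\log n/\log\log n$ or $n^{1/t}\le\sqrt{\log n}$.

For the last item, take $t:=\lceil C\log n/\log\log n\rceil$ with $n$ large. Then $n^{C/t}\le\log n$, so the proposed bound is $O(n\log n)$. But $n^{1/t}\ge(\log n)^{1/(2C)}$, so \Cref{thm:lower}(b) gives $\ex(n,t)=\omega(n\log n)$.
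\end{proof}

\subsection{Batches of Bounded Degree}
Suppose each round may add any set of $t$-unspanned edges of maximum degree at most $\Delta$. The dependence on $\Delta$ below is the one that appears for degree fault tolerant spanners \cite{BHP24,BL26}. Here it comes with a factor that is only linear in $k$.

\begin{theorem}\label{thm:batch}
Let $t=2k-1$ and $1\le\Delta\le n/2$. With batches of maximum degree at most $\Delta$, the output has average degree at most $(k!\,\Delta^{k-1}n)^{1/k}+(k-1)\Delta$, and hence $O(k\cdot\Delta^{1-1/k}n^{1+1/k})$ edges. Some output has at least $\frac1{64}\cdot\Delta^{1-1/k}n^{1+1/k}$ edges.
\end{theorem}
\begin{proof}
Label the edges by rounds. The proof of \Cref{lem:closed} applies unchanged. So for $1\le j\le k$, all monotone $j$-walks from $u$ to $v$ have the same last label, and their last edge is one of at most $\Delta$ edges. By induction on $j$, there are at most $\Delta^{j-1}$ such walks. In total there are at most $\Delta^{k-1}n^2$ monotone $k$-walks.

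On the other hand, a walk whose gaps are all at least $\Delta$ is monotone. We may assume $d\ge(k-1)\Delta$. Apply \Cref{lem:gap} with $g_i\equiv\Delta-1+a_i$ and sum over $a\in\mathbb{Z}_{\ge1}^{k-1}$. By \eqref{eq:sum} and \eqref{eq:binom}, the number of monotone $k$-walks is at least
\[
n\cdot B_k\big(d-(k-1)(\Delta-1)\big)\ge n\cdot\big(d-(k-1)\Delta\big)^k/k!.
\]
Comparing the two counts gives the upper bound.

For the lower bound, take the graph of \Cref{thm:lower}(a) on $\lfloor n/\Delta\rfloor\ge n/(2\Delta)$ vertices. Replace each vertex by $\Delta$ copies and each edge by a copy of $K_{\Delta,\Delta}$ with the same label. Every label class now has maximum degree at most $\Delta$. Walks project to walks with the same labels, so every edge is still $t$-unspanned by the earlier classes. The number of edges is at least $\frac{1}{16}\Delta^2(n/(2\Delta))^{1+1/k}\ge\frac1{64}\Delta^{1-1/k}n^{1+1/k}$.
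\end{proof}

\section{Conclusion and Future Directions}
Parallel greedy graphs satisfy the sphere-packing bound, and they include the coset graphs of all binary linear codes of sufficient distance. These two facts give the order of the worst-case output size for constant stretch and for logarithmic stretch, and give its leading constant once $t\ge\log n$.

The main remaining question is whether $\ex(n,2k-1)=\Theta(k\cdot n^{1+1/k})$ throughout $k\le\log n$. A negative answer would improve the sphere-packing bound for linear codes by a factor $\omega(1)^k$ along some sequence of parameters. A positive answer needs either codes far better than the BCH and Varshamov codes, or parallel greedy graphs far denser than those codes provide. It would also be interesting to make \Cref{thm:even} exact: does every $2k$-\pg{} graph of average degree $d\ge1$ satisfy $2V_k(d-1)\le n$?

\end{document}
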